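\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rr}{rr}
\newcommand{\Cpct}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\Iinf}{$\mathrm{I}_\infty$}
\newcommand{\IIone}{$\mathrm{II}_1$}
\newcommand{\IIinf}{$\mathrm{II}_\infty$}
\newcommand{\III}{$\mathrm{III}$}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{exa}[lma]{Example}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exaIntro}[thmIntro]{Example}

\title{Real rank of multiplier algebras by direct perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L85; Secondary 46L10, 46L80}

\begin{document}

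\begin{abstract}
We give a short proof of Thiel's theorem that the multiplier and corona algebras of a separable, nuclear \ca{} of real rank zero can have real rank one even though its $K$-theory vanishes.
Our example is an explicit stabilized graph algebra.

The same method gives real rank one for the stable multiplier and corona algebras of all factors of type~\Iinf{} and~\IIinf, which Thiel proved for countably decomposable factors.
All upper bounds come from one perturbation formula for pairs of self-adjoint elements.
\end{abstract}

\maketitle

%==========================================================
\section{Introduction}

Brown and Pedersen \cite{BP91} extended covering dimension to \ca{s} by means of the real rank.
A unital \ca{} $D$ satisfies $\rr(D)=0$ if its self-adjoint elements can be approximated by invertible ones.
It satisfies $\rr(D)\leq 1$ if its self-adjoint pairs can be approximated by self-adjoint pairs $(a,b)$ with $a^2+b^2$ invertible.
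For a nonunital algebra, one passes to the unitization.

Suppose that $A$ has real rank zero.
Two conjectures in \cite[Remarks~3.22]{BP91} predicted that the corona algebra $M(A)/A$ has real rank zero, and that the multiplier algebra $M(A)$ does too if $K_1(A)=0$.
Zhang proved both when $A$ is $\sigma$-unital, simple and purely infinite \cite[Corollary~2.6]{Zha92}, and Lin proved the latter when $A$ is $\sigma$-unital and of stable rank one \cite[Theorem~10]{Lin93}.
Osaka \cite{Osa93} found counterexamples that are not $\sigma$-unital.
Separable counterexamples are due to Thiel \cite{Thi25}.

The purpose of this paper is to give simpler proofs of the two main results of \cite{Thi25}.
The first is \cite[Example~4.8]{Thi25}.

\begin{exaIntro}[\ref{exa:graph}]
\label{exaA}
Some separable, nuclear \ca{} $A$ satisfies $\rr(A)=0$ and $K_0(A)=K_1(A)=0$, while
\[
\rr(M(A))=\rr(M(A)/A)=1.
\]
\end{exaIntro}

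The second is part~(1) of the next theorem, obtained for countably decomposable factors in \cite[Theorems~4.10 and~6.6]{Thi25}.
Part~(2) is an older result of Zhang.
It is included for completeness and, as in \cite{Thi25}, it is read off from the theorems of Zhang and Lin just mentioned, which we use nowhere else.

\begin{thmIntro}[\ref{thm:factors}]
\label{thmB}
Let $N$ be a factor, and set $A:=N\otimes\Cpct$.
\begin{enumerate}
\item
For $N$ of type~\Iinf{} or~\IIinf, both $M(A)$ and $M(A)/A$ have real rank one.
\item
For $N$ of type~\IIone, or countably decomposable of type~\III, both have real rank zero.
\end{enumerate}
\end{thmIntro}

\subsection*{Methods}

That the real ranks in Example~\ref{exaA} and Theorem~\ref{thmB}(1) are nonzero follows from a brief $K$-theoretic argument of Thiel, which we keep (Proposition~\ref{prp:lower}).
The work lies in the upper bound.

Thiel obtains it from general estimates for multiplier algebras of extensions.
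These rest on his theory of extension real rank \cite{Thi23}, applied to hereditary subalgebras of the multiplier algebra of an ideal, and on theorems of Lin and Zhang about their $K_1$-groups.
Type~\IIinf{} also requires the structure theory of corona algebras from \cite{KNZ19,Ng22} and a L\"owenheim--Skolem reduction.
We neither use nor reprove these estimates.

Instead, given a self-adjoint pair $(a,b)$, we choose a projection $q$ on which $a$ and $b$ are small, set $p:=1-q$, and pass to the pair
\[
\begin{pmatrix} pap & tv^* \\ tv & 0 \end{pmatrix},
\qquad
\begin{pmatrix} pbp & 0 \\ 0 & tq \end{pmatrix},
\]
where $v=qvp$ and $t>0$ is small.
The left ideal generated by these two elements contains the four elements $pap$, $pbp$, $q$ and $v$, and we are free to choose $v$.
A suitable $v$ comes from proper infiniteness of $q$ or, for a finite projection in a factor, from a trace estimate.
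This gives the following bound without any use of $K$-theory.

\begin{thmIntro}[\ref{thm:pi}, \ref{thm:factorUpper}]
We have $\rr(M(A))\leq 1$ in each of the following cases:
\begin{enumerate}
\item
$A$ is $\sigma$-unital, has real rank zero, and all its projections are properly infinite;
\item
$A=N\otimes\Cpct$ for a factor $N$.
\end{enumerate}
\end{thmIntro}

Since case~(1) puts no restriction on the ideals of $A$, we can take Example~\ref{exaA} from a periodic graph.
This replaces the construction in \cite{Thi25} through Kirchberg algebras, the Universal Coefficient Theorem and Voiculescu's theorem.

The off-diagonal perturbation is adapted from the proof in \cite[Proposition~3.9]{BP91} that simple, purely infinite \ca{s} have real rank zero.
It is also related to the bound $\rr(D\otimes\Cpct)\leq 1$ of Beggs and Evans \cite[Proposition~3.3]{BE91}.
To find $q$ in a corona algebra, we use the familiar splitting into even and odd blocks, as in Zhang's work on projections in multiplier algebras \cite{Zha90}.

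\subsection*{Conventions}

We write $\Cpct$ for the compact operators on $\ell^2$.
Ideals are closed and two-sided, whereas left ideals need not be closed.
The symbols $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence.
A projection $q\in D$ is \emph{properly infinite} if $q\oplus q\precsim q$, and we allow $q=0$.
For such $q$ and every $n$, there are $s_1,\ldots,s_n\in qDq$ with $s_i^*s_j=\delta_{ij}q$.
Numbered references to \cite{Thi25} follow the arXiv version.

%==========================================================
\section{Preliminaries on real rank}

In this section, we fix notation and prove the lower bound.

\begin{pgr}
\label{pgr:distance}
Let $D$ be a unital \ca.
A self-adjoint pair $(a,b)$ in $D$ is \emph{unimodular} if $Da+Db=D$, or equivalently if $a^2+b^2$ is invertible.
We equip pairs with the maximum norm, and write $d(a,b)$ for the distance from $(a,b)$ to the unimodular, self-adjoint pairs.
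Thus $\rr(D)\leq 1$ means that $d$ vanishes identically.
This property passes to quotients.

Given an ideal $I$, we call $(a,b)$ \emph{unimodular modulo $I$} if its image in $D/I$ is unimodular.
If the image of $(a,b)$ satisfies $d<\eps$, then by the definition of the quotient norm, $(a,b)$ is within $\eps$ of a self-adjoint pair that is unimodular modulo $I$.
Hence, if $\rr(D/I)\leq 1$, then to prove $\rr(D)\leq 1$ it suffices to show that $d(a,b)=0$ for pairs that are unimodular modulo $I$.
\end{pgr}

\begin{pgr}
\label{pgr:cutoff}
Given a self-adjoint pair $(a,b)$ in $D$, an ideal $I$ and $\eps>0$, set
\[
x_\eps:=(\eps^2-a^2-b^2)_+.
\]
We will use three observations.
\begin{enumerate}
\item
Every projection $q\in\overline{x_\eps Dx_\eps}$ satisfies $\|aq\|,\|bq\|\leq\eps$.
\item
If $\|x_\eps+I\|<\eps^2$, then $(a,b)$ is unimodular modulo $I$.
\item
If $(a,b)$ is unimodular modulo $I$, then $x_\eps\in I$ for all small $\eps$.
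\end{enumerate}
For~(1), the inequality $x_\eps(\eps^2-a^2-b^2)x_\eps\geq 0$ gives $q(a^2+b^2)q\leq\eps^2q$.
The other two follow by functional calculus in $D/I$.
\end{pgr}

\begin{pgr}
We use the following basic facts from \cite{BP91}.
Von Neumann algebras have real rank zero.
Real rank zero passes to quotients, hereditary subalgebras and stabilizations.
It implies that self-adjoint elements can be approximated by self-adjoint elements with finite spectrum.
It also provides an approximate unit of projections, which in the $\sigma$-unital case can be taken to be an increasing sequence.

Further, if an ideal $I\subseteq D$ and the quotient $D/I$ have real rank zero, then $\rr(D)=0$ if and only if the boundary map $K_0(D/I)\to K_1(I)$ is zero \cite[Proposition~4]{LR95}.
We call this the \emph{extension criterion}.
\end{pgr}

The next argument is taken from \cite[Example~4.8]{Thi25}.

\begin{prp}
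\label{prp:lower}
Let $A$ be a $\sigma$-unital, stable \ca{} with $\rr(A)=0$ and $K_1(A)=0$.
Assume that $A$ has a quotient $B$ with $K_1(B)\neq 0$.
Then
\[
1\leq\rr(M(A)/A)\leq\rr(M(A)).
\]
\end{prp}
\begin{proof}
The second inequality holds for every quotient.
Suppose that $\rr(M(A)/A)=0$.
Since $K_1(A)=0$, the extension criterion gives $\rr(M(A))=0$.
A surjection of $\sigma$-unital \ca{s} extends to a surjection of multiplier algebras \cite[Theorem~10]{Ped86}, so $\rr(M(B))=0$.
By the extension criterion again, the boundary map $K_0(M(B)/B)\to K_1(B)$ is zero.
But this map is surjective, because $B$ is stable and hence $K_1(M(B))=0$ \cite[Theorem~10.2]{Weg93}.
This contradicts $K_1(B)\neq 0$.
\end{proof}

%==========================================================
\section{Perturbations of self-adjoint pairs}

In this section, $(a,b)$ is a self-adjoint pair in a unital \ca{} $D$, and $q\in D$ is a projection with $\|aq\|,\|bq\|\leq\eps$.
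We set $p:=1-q$ and give two criteria for $d(a,b)\leq 2\eps$.

\begin{lma}
\label{lma:perturb}
Assume that $pap$, $pbp$, $q$ and some $v\in qDp$ together generate $D$ as a left ideal.
Then $d(a,b)\leq 2\eps$.
\end{lma}
\begin{proof}
For $t>0$, let $L$ be the left ideal generated by
\[
a_t:=pap+t(v+v^*) \quad\text{and}\quad b_t:=pbp+tq.
\]
Since $qa_t=tv$ and $qb_t=tq$, we have $v,q\in L$.
Then $v^*=v^*q\in L$, and therefore $pap,pbp\in L$.
Thus $(a_t,b_t)$ is unimodular.
Finally, $\|a-pap\|=\|qa+paq\|\leq 2\eps$, and likewise for $b$.
Now let $t\to 0$.
\end{proof}

\begin{lma}
\label{lma:infinite}
Assume that $q$ is properly infinite, and that $(a,b)$ is unimodular modulo the ideal $I$ generated by $q$.
Then $d(a,b)\leq 2\eps$.
\end{lma}
\begin{proof}
The pairs $(a,b)$ and $(pap,pbp)$ agree modulo $I$, so $1\in Dpap+Dpbp+I$.
Since the span of $DqD$ is dense in $I$, there are $z_1,\ldots,z_n\in D$ such that
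\[
Dpap+Dpbp+Dqz_1+\ldots+Dqz_n
\]
contains an invertible element, and hence equals $D$.
Choose $s_1,\ldots,s_n\in qDq$ with $s_i^*s_j=\delta_{ij}q$, and set $v:=\sum_j s_jz_jp$.
Then $qz_j=s_j^*v+qz_jq\in Dv+Dq$ for each $j$, so Lemma~\ref{lma:perturb} applies.
\end{proof}

%==========================================================
\section{Real rank of some corona algebras}

In this section, $A$ is a $\sigma$-unital \ca{} of real rank zero, $C:=M(A)/A$, and $\pi\colon M(A)\to C$ is the quotient map.
We find projections in $C$ to which Lemma~\ref{lma:infinite} can be applied.

\begin{pgr}
\label{pgr:diagonal}
We call a projection in $M(A)$ \emph{diagonal} if it is a strictly convergent sum $\sum_n f_n$ of pairwise orthogonal projections in $A$.
Strict convergence is preserved if we group consecutive terms, split each term into finitely many projections, or replace the terms by subprojections.

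Let $f=\sum_nf_n$ and $g=\sum_ng_n$ be diagonal, and suppose that $f_n=v_n^*v_n$ and $g_n=v_nv_n^*$ with $v_n\in A$.
For $z\in A$ and a finite set $F$ of indices, we have
\[
\Big\|\sum_{n\in F}v_nz\Big\|=\Big\|\sum_{n\in F}f_nz\Big\|
\quad\text{and}\quad
\Big\|\sum_{n\in F}v_n^*z\Big\|=\Big\|\sum_{n\in F}g_nz\Big\|.
\]
Hence $\sum_nv_n$ converges strictly, and $f\sim g$ in $M(A)$.
In particular, if every $f_n$ is properly infinite, then so is $f$.
\end{pgr}

The next lemma is a variant of results in \cite{Zha90}.

\begin{lma}
\label{lma:twoProj}
Let $x\in C$ be positive, and let $\delta>0$.
Then there are projections $q_0,q_1\in\overline{xCx}$, each equivalent to the image of a diagonal projection, such that the ideal $I$ generated by $q_0$ and $q_1$ satisfies $\|x+I\|\leq 6\delta$.
\end{lma}
\begin{proof}
Lift $x$ to a positive $X\in M(A)$.
Choose an approximate unit of projections $0=e_0\leq e_1\leq\ldots$ in $A$.
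Since $Xe_n\in A$, we may pass to a subsequence such that $\|(1-e_{n+1})Xe_n\|\leq 2^{-n}$.
Set $p_n:=e_n-e_{n-1}$.
Approximate $p_nXp_n$ within $\delta$ by a self-adjoint element of $p_nAp_n$ with finite spectrum, and let $r_n\leq p_n$ be the spectral projection of that element for $(2\delta,\infty)$.
Then
\[
r_nXr_n\geq\delta r_n
\quad\text{and}\quad
\|(p_n-r_n)X(p_n-r_n)\|\leq 3\delta.
\]

Fix $i\in\{0,1\}$, and let all sums run over $n\equiv i$ modulo $2$.
Set $P:=\sum p_n$.
The series $T:=\sum P(1-e_{n+1})Xp_n$ converges in norm, so $T\in A$.
Comparing matrix entries with respect to $(p_n)_n$, we get
\[
PXP=T+T^*+\sum p_nXp_n.
\]
Thus the projections $f_i:=\pi(\sum r_n)$ and $g_i:=\pi(P)-f_i$ satisfy
\[
f_ixf_i\geq\delta f_i
\quad\text{and}\quad
\|g_ixg_i\|\leq 3\delta.
\]
Set $w_i:=x^{1/2}(f_ixf_i)^{-1/2}$, with the inverse taken in $f_iCf_i$.
Then $w_i^*w_i=f_i$, and $q_i:=w_iw_i^*$ belongs to $\overline{xCx}$.

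Since $f_0,f_1\in I$ and $f_0+f_1+g_0+g_1=1$, the element $x$ agrees modulo $I$ with $x^{1/2}g_0x^{1/2}+x^{1/2}g_1x^{1/2}$, which has norm at most $6\delta$.
\end{proof}

\begin{prp}
\label{prp:corona}
Assume that $\pi(r)$ is properly infinite for every diagonal projection $r$.
Then $\rr(C)\leq 1$.
\end{prp}
\begin{proof}
Let $(a,b)$ be a self-adjoint pair in $C$, and let $\eps>0$.
Apply Lemma~\ref{lma:twoProj} to $x_\eps$ with $6\delta<\eps^2$.
The resulting projections $q_0,q_1$ are properly infinite.
By Paragraph~\ref{pgr:cutoff}, we have $\|aq_i\|,\|bq_i\|\leq\eps$, and $(a,b)$ is unimodular modulo the ideal generated by $q_0$ and $q_1$.

Let $I_0$ be the ideal generated by $q_0$.
Apply Lemma~\ref{lma:infinite} in $C/I_0$ to the image of $q_1$, and lift.
This gives a self-adjoint pair $(a',b')$ within $3\eps$ of $(a,b)$ that is unimodular modulo $I_0$.
Since $\|a'q_0\|,\|b'q_0\|\leq 4\eps$, the same lemma gives $d(a',b')\leq 8\eps$.
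Hence $d(a,b)\leq 11\eps$, and $\eps$ was arbitrary.
\end{proof}

%==========================================================
\section{Multiplier algebras of some purely infinite C*-algebras}

In this section, we pass from the corona algebra to the multiplier algebra when all projections are properly infinite.
We then construct Example~\ref{exaA}.

\begin{thm}
\label{thm:pi}
Let $A$ be a $\sigma$-unital \ca{} of real rank zero in which every projection is properly infinite.
Then $\rr(M(A))\leq 1$.
\end{thm}
\begin{proof}
By Paragraph~\ref{pgr:diagonal} and Proposition~\ref{prp:corona}, we have $\rr(M(A)/A)\leq 1$.
It therefore suffices to consider a self-adjoint pair $(a,b)$ in $M(A)$ that is unimodular modulo $A$.
For all small $\eps>0$ we have $x_\eps\in A$, so there is a projection $q\in\overline{x_\eps Ax_\eps}$ with $\|x_\eps-x_\eps q\|<\eps^2$.
By Paragraph~\ref{pgr:cutoff}, this projection satisfies the hypotheses of Lemma~\ref{lma:infinite}.
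Thus $d(a,b)\leq 2\eps$.
\end{proof}

\begin{pgr}
\label{pgr:graphs}
Let $E$ be a countable directed graph, with source and range maps $s$ and $r$, in which every vertex emits a finite, nonzero number of edges.
The algebra $C^*(E)$ is universal for pairwise orthogonal projections $p_v$, indexed by the vertices, and partial isometries $t_e$, indexed by the edges, such that
\[
t_e^*t_e=p_{r(e)}
\quad\text{and}\quad
p_v=\sum_{s(e)=v}t_et_e^*.
\]
The following facts are standard.
\begin{enumerate}
\item
$C^*(E)$ is separable and nuclear \cite[Remark~4.3]{Rae05}.
\item
$C^*(E)$ has real rank zero if $E$ satisfies Condition~(K) \cite{Jeo04}.
This condition holds if every vertex carries two loops, that is, two edges from the vertex to itself.
\item
Every projection in $C^*(E)\otimes\Cpct$ is equivalent to a finite direct sum of projections $p_v$ \cite[Theorems~3.5 and~7.1]{AMP07}.
\item
$K_0(C^*(E))$ and $K_1(C^*(E))$ are the cokernel and kernel of the endomorphism $\Phi_E$ of the free abelian group on the vertices given by $\Phi_E(v)=-v+\sum_{s(e)=v}r(e)$ \cite[Theorem~3.2]{RS04}.
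\end{enumerate}
For a systematic use of~(4) to realize prescribed $K$-theory of extensions, see \cite{EKTW}.
\end{pgr}

\begin{exa}
\label{exa:graph}
Let $E$ have vertices $u_n,w_n$ for $n\in\ZZ$, two loops at every vertex, and the further edges
\[
u_n\to w_n,\qquad w_n\to u_n,\qquad u_n\to u_{n-1}
\qquad (n\in\ZZ).
\]
Then $A:=C^*(E)\otimes\Cpct$ is separable, nuclear and of real rank zero.
The two loops at $v$ show that $p_v$ is properly infinite.
By Paragraph~\ref{pgr:graphs}(3), so is every projection in $A$, and Theorem~\ref{thm:pi} gives $\rr(M(A))\leq 1$.

Next, $\Phi_E(w_n)=u_n+w_n$ and $\Phi_E(u_n)=u_n+w_n+u_{n-1}$.
Thus $\Phi_E$ carries the basis $(u_n-w_n,\,w_n)_{n\in\ZZ}$ to the basis $(u_{n-1},\,u_n+w_n)_{n\in\ZZ}$.
It is therefore bijective, and
\[
K_0(A)=K_1(A)=0.
\]

Let $F$ be the subgraph formed by the vertices $u_n,w_n$ with $n\geq 1$ and all edges between them.
No edge enters $F$ from outside.
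Hence the defining relations are preserved if we send the generators outside $F$ to zero, and we obtain a surjection $C^*(E)\to C^*(F)$.
Since $\Phi_F(u_1-w_1)=0$, the quotient $C^*(F)\otimes\Cpct$ of $A$ has nonzero $K_1$-group.
With Proposition~\ref{prp:lower}, we conclude that
\[
\rr(M(A))=\rr(M(A)/A)=1.
\]
\end{exa}

%==========================================================
\section{Stable multiplier algebras of factors}

In this section, $N$ is a factor, $A:=N\otimes\Cpct$, and $\pi\colon M(A)\to M(A)/A$ is the quotient map.
We verify the hypothesis of Proposition~\ref{prp:corona} and then prove Theorem~\ref{thmB}.

The algebra $A$ is $\sigma$-unital, with $\rr(A)=0$ and $K_1(A)=0$.
We view $M(A)$ inside the factor $W:=A''=N\mathbin{\bar\otimes}\mathcal{B}(\ell^2)$.
Since $A$ is the closure of an increasing union of corners of $W$, it is hereditary in $W$.
In particular, a partial isometry in $W$ belongs to $A$ if its initial and final projections do.

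Every infinite projection in $W$ is properly infinite.
If $W$ has nonzero finite projections, we fix a faithful, normal, semifinite trace $\tau$, taking the value $1$ on minimal projections in type~I.
The finite projections are then those of finite trace, and they are compared by $\tau$.

\begin{lma}
\label{lma:factorDiagonal}
For every diagonal projection $r=\sum_nr_n$, the projection $\pi(r)$ is properly infinite.
\end{lma}
\begin{proof}
If infinitely many $r_n$ are infinite, we group the terms so that all are infinite and apply Paragraph~\ref{pgr:diagonal}.
Otherwise, unless $\pi(r)=0$, we may discard the zero terms and finitely many others, and assume that $0<\tau(r_n)<\infty$ for all $n\geq 1$.
Split the series into two subseries, $r=g+g'$, each with infinitely many terms, and each of infinite trace if $\tau(r)=\infty$.
By symmetry, it suffices to show that $\pi(r)\sim\pi(g)$.

There is a diagonal projection $f\leq r$ with $\pi(f)=\pi(r)$ and $\tau(f)=\tau(g)$.
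Indeed, if $\tau(r)=\infty$, take $f=r$.
If $\tau(r)<\infty$, then $\tau(r_n)\to 0$, so $W$ has type~II, and we obtain $f$ by removing finitely many terms of $r$ and a part of the next one.

The traces of the partial sums of $f$ and of $g$ form two strictly increasing sequences with the same limit.
Their union can therefore be listed as $t_1<t_2<\ldots$, and we set $t_0:=0$.
Splitting each term into finitely many projections, we can write $f=\sum_kf_k$ and $g=\sum_kg_k$ with
\[
\tau(f_k)=\tau(g_k)=t_k-t_{k-1}.
\]
(In type~I, this is possible because all $t_k$ are integers.)
Then $f_k\sim g_k$ in $A$ for each $k$, and so $f\sim g$ in $M(A)$ by Paragraph~\ref{pgr:diagonal}.
\end{proof}

\begin{thm}
\label{thm:factorUpper}
Every factor $N$ satisfies $\rr(M(N\otimes\Cpct))\leq 1$.
\end{thm}
\begin{proof}
By Lemma~\ref{lma:factorDiagonal} and Proposition~\ref{prp:corona}, it suffices to consider a self-adjoint pair $(a,b)$ in $M(A)$ that is unimodular modulo $A$.
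Set $c:=a^2+b^2$, and let $\eps>0$ be so small that $x_{2\eps}\in A$.
Let $q\in W$ be the spectral projection of $c$ for the half-open interval $[0,\eps^2)$.
Then $\|aq\|,\|bq\|\leq\eps$, and $q\in A$ because $\eps^2q\leq x_{2\eps}$.
We may assume that $q\neq 0$, since otherwise $c$ is invertible.
With $p:=1-q$ and $y:=paqap+pbqbp\in A$, we have
\[
(pap)^2+(pbp)^2+y=pcp\geq\eps^2p.
\]

We claim that for some $\lambda\in(0,\eps^2)$, the spectral projection $e$ of $y$ for $(\lambda,\infty)$ satisfies $e\precsim q$.
The support of $y$ is subequivalent to $q\oplus q$, so any $\lambda$ works if $q$ is infinite.
If $q$ is finite, then
\[
\tau(y)=\tau(qapaq)+\tau(qbpbq)\leq\tau(qcq)<\eps^2\tau(q),
\]
where the last inequality is strict because $\eps^2q-qcq$ is positive and nonzero.
Choose $\lambda\in(0,\eps^2)$ with $\tau(y)\leq\lambda\tau(q)$.
From $\lambda e\leq y$ we get $\tau(e)\leq\tau(q)$, and the claim follows.

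In either case, $\lambda e\leq y$ shows that $e\in pAp$.
Hence there is $v\in qAp$ with $v^*v=e$.
Since $y\leq\lambda p+\|y\|e$, we obtain
\[
(pap)^2+(pbp)^2+\|y\|v^*v+q\geq(\eps^2-\lambda)p+q.
\]
The left side is thus invertible, and it lies in the left ideal of $M(A)$ generated by $pap$, $pbp$, $v$ and $q$.
Lemma~\ref{lma:perturb} gives $d(a,b)\leq 2\eps$, and we let $\eps\to 0$.
\end{proof}

\begin{thm}
\label{thm:factors}
If $N$ is of type~\Iinf{} or~\IIinf, then $\rr(M(A))=\rr(M(A)/A)=1$.
If $N$ is of type~\IIone, or countably decomposable of type~\III, then both real ranks are zero.
\end{thm}
\begin{proof}
In the first case, let $J\subseteq N$ be the ideal generated by a nonzero finite projection $p$.
The finite factor $pNp$ is a full corner of $J$, so $K_0(J)\cong K_0(pNp)\neq 0$.
Since $N$ is a properly infinite von Neumann algebra, $K_0(N)=0$.
The index map $K_1(N/J)\to K_0(J)$ is therefore surjective, and the quotient $(N/J)\otimes\Cpct$ of $A$ has nonzero $K_1$-group.
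Now combine Proposition~\ref{prp:lower} with Theorem~\ref{thm:factorUpper}.

The second case is due to Zhang \cite[Examples~2.7(iv) and~2.11]{Zha92}.
A $\sigma$-unital \ca{} with trivial $K_1$-group has a multiplier algebra of real rank zero if it has real rank zero and stable rank one \cite[Theorem~10]{Lin93}, or if it is simple and purely infinite \cite[Corollary~2.6(ii)]{Zha92}.
The first alternative holds for $A$ in type~\IIone, and the second in countably decomposable type~\III.
Real rank zero then passes to $M(A)/A$.
\end{proof}

\begin{rmk}
In \cite[Remark~6.7]{Thi25}, Thiel predicts the value of $\rr(M(N\otimes\Cpct))$ for every von Neumann algebra $N$.
Theorem~\ref{thm:factors} confirms this prediction for all factors of type~\Iinf{} and~\IIinf.
For type~\III{} factors that are not countably decomposable, the predicted value is $0$, and our argument shows only that it is $0$ or $1$.
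\end{rmk}

\end{document}
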